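\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\w}{\omega}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mB}{\mathscr{B}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{The Field Size of Linear Network Error Correction Codes: A Topology-Free Bound and Its Near-Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large a field must be to support a linear network error correction code of rate $\w$ and minimum distance $\beta+1$ at each of $N$ sink nodes. The general bound of Guang and Yeung counts primary edge subsets, and it can grow without limit with the size of the network. We prove a bound that never exceeds theirs and is at most $N\binom{N^2(\w+\beta)^3}{\beta}$ for every topology. We then show that the resulting symbol length is optimal up to logarithmic factors. There are explicit networks with at most ten sink nodes and $O(\beta^2)$ edges on which a maximum distance separable code needs a field of size $2^{\Omega(\beta/\log\beta)}$. In characteristic two the lower bound improves to $2^{\beta/4}$. We also show that two sink nodes can force a superpolynomial field size, and that the exponent of $N$ must grow with $\beta$. Finally, error-free multicast can require a field of size $\Omega(N/\log^3N)$, so the classical bound $N$ is nearly tight.
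\end{abstract}

\section{Introduction}

Network coding allows a source node to multicast at the smallest of the minimum cut capacities to its sink nodes \cite{ACLY}. Linear codes attain this rate \cite{LYC,KM}, and a field with at least as many elements as there are sink nodes suffices \cite{Jaggi}. Cai and Yeung \cite{YC} extended the theory to networks whose edges may be corrupted. A linear network error correction (LNEC) code of rate $\w$ has minimum distance at most $C_t-\w+1$ at a sink node $t$ with minimum cut capacity $C_t$ \cite{Zhang,YYN}. A code that attains this Singleton bound at every sink node is maximum distance separable (MDS).

With one sink node, a Reed--Solomon code can be sent along disjoint paths, and a field of size linear in $C_t$ is enough. With several sink nodes the paths interfere, and the known general constructions use much larger fields. This paper asks how much of that growth is necessary.

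\subsection{Related Works}

The constructions in \cite{YC,Zhang,YYN,GFZ} impose one algebraic condition for each sink node and each error pattern in some family. Guang and Yeung \cite{GY} showed that the \emph{primary} patterns suffice. To our knowledge, theirs is the best bound valid for all networks and all sufficiently large fields. Wei and Schwartz \cite{WS} and Zhou and Fu \cite{ZF} obtained sharper upper and lower bounds for particular layered networks. A different approach places a rank-metric code on top of a multicast code over a subfield \cite{SK}. For $N$ sink nodes of capacity $C$, it works over fields of order $q_0^{C}$ with $q_0\ge N$. This is exponential in the rate even when the distance is fixed.

Langberg, Sprintson and Bruck \cite{LSB} bounded the number of encoding nodes of a minimal multicast network independently of its size; see also \cite{Han,XSH}. El Rouayheb, Soljanin and Sprintson \cite{ESS} used this to bound the field size of \emph{secure} network codes. Our upper bound combines their idea with the primary patterns of \cite{GY}.

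For error-free multicast, lower bounds of order $\sqrt N$ were given in \cite{LL,FRT}, and this order is correct at rate two \cite{FS}. It has been conjectured that fields much smaller than $N$ always suffice; see the discussion in \cite{Cai}. Superpolynomial lower bounds are known for maximally recoverable storage codes \cite{Grid,KLR,GGY}. We know of no earlier lower bound for LNEC codes that is superpolynomial in the size of the network.

\subsection{Contributions and Organization of the Paper}

Let $Q(N,\w,\beta)$ be the worst-case minimum field size of a rate-$\w$ MDS code on a network with at most $N$ sink nodes and redundancies $C_t-\w\le\beta$. Theorem~\ref{thm:upper} improves the bound of \cite{GY} and removes its dependence on the size of the network. Theorem~\ref{thm:lower} is a converse. Together they give
\[
\Omega\Big(\frac{\beta}{\log\beta}\Big)\le\log Q(N,\w,\beta)\le O\big(\beta\log(N(\w+\beta))\big)
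\]
whenever $N\ge2\beta+3$, or $N\ge10$ and $\w\ge(\beta+1)^2$. If, in addition, $N$ and $\w$ are polynomial in $\beta$, the optimal symbol length is therefore $\beta^{1+o(1)}$ bits. We do not close the remaining logarithmic gap. Theorems~\ref{thm:sinks} and~\ref{thm:multicast} concern the dependence on $N$.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:upper} proves the upper bound. Sections~\ref{sec:lower} and~\ref{sec:sinks} prove the lower bounds in terms of $\beta$ and $N$, respectively. Section~\ref{sec:concl} states what remains open, and the Appendix proves a graph-theoretic lemma.

\section{Preliminaries}\label{sec:pre}

\subsection{Network Model and LNEC Codes}

A network is a finite directed acyclic multigraph $G=(V,E)$ with unit-capacity edges. It has a source node $s$ without input edges and a set $T$ of sink nodes without output edges. We write $\In(v)$ and $\Out(v)$ for the input and output edges of $v$, and $C_t$ for the minimum cut capacity between $s$ and $t$.

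A message $\bx\in\Fq^\w$ enters $s$ on $\w$ imaginary edges. A rate-$\w$ code assigns a coefficient $k_{d,e}\in\Fq$ to each pair of consecutive edges. Given an error vector $\bz\in\Fq^E$, edge $e$ delivers $y_e=\sum_dk_{d,e}y_d+z_e$. Hence $t$ receives $\bx F_t+\bz G_t$, where each entry of $F_t$ and $G_t$ is a sum, over paths, of products of coefficients.

The code is \emph{$\beta$-resilient at $t$} if
\[
\bx F_t+\bz G_t=\bzero\ \text{ and }\ |\mathrm{supp}(\bz)|\le\beta\quad\Longrightarrow\quad\bx=\bzero .
\]
Equivalently, it is decodable at $t$ and has minimum distance at least $\beta+1$ there. It is MDS if it is $(C_t-\w)$-resilient at every $t\in T$.

\begin{defn}
$Q(N,\w,\beta)$ is the supremum, over networks with $|T|\le N$ and $\w\le C_t\le\w+\beta$ for all $t$, of the least $q$ for which a rate-$\w$ MDS code over $\Fq$ exists.
\end{defn}

Clearly $Q$ is nondecreasing in $N$ and $\beta$. It is also nondecreasing in $\w$. Indeed, add a node with one edge from $s$ and one edge to each sink node. A rate-$(\w+1)$ MDS code on the new network, restricted to an $\w$-dimensional space of messages for which the new node receives $0$, is an MDS code on the old network.

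\subsection{Primary Edge Subsets}

The \emph{line graph} of $G$ has vertex set $E$ and an arc $(d,e)$ for each pair of consecutive edges. Let $H$ be a spanning subgraph of it, and let $I\subseteq\In(t)$. A set $\eta\subseteq E$ \emph{separates} $\rho\subseteq E$ if every path of $H$ from $\rho$ to $I$, including one-vertex paths, meets $\eta$. This relation is transitive. We call $\rho$ \emph{primary} if no other set of size at most $|\rho|$ separates it. The empty set is primary.

For the whole line graph and $I=\In(t)$, this is the notion used in \cite{GY}. Let $\mA_t(\beta)$ be the collection of primary sets of size $\beta$ in that case. For integers $0\le\beta_t\le C_t-\w$, Guang and Yeung \cite[Theorem~8]{GY} proved that a code which is $\beta_t$-resilient at each $t$ exists if
\begin{equation}\label{eq:GY}
q>\sum_{t\in T}|\mA_t(\beta_t)| .
\end{equation}

\section{A Topology-Free Upper Bound on the Field Size}\label{sec:upper}

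Put $N=|T|$, $n_t=\w+\beta_t\le C_t$ and $n=\max_tn_t$. For each $t$, let $I_t$ be the set of last edges of some $n_t$ edge-disjoint paths from $s$ to $t$. A \emph{$t$-linkage} is a family of $n_t$ vertex-disjoint paths of the line graph from $\Out(s)$ to $I_t$.

A \emph{skeleton} is a spanning subgraph $H$ of the line graph that contains a $t$-linkage for every $t$ and is minimal with this property. One can be found in polynomial time by deleting arcs and testing maximum flows. Let $\mA^H_t(\beta_t)$ be the collection of sets of size $\beta_t$ that are primary with respect to $H$ and $I_t$.

\begin{thm}\label{thm:upper}
Let $H$ be a skeleton. A rate-$\w$ code over $\Fq$ that is $\beta_t$-resilient at each $t\in T$ exists whenever
\[
q>\sum_{t\in T}|\mA^H_t(\beta_t)| .
\]
Moreover, for every $t$,
\[
\mA^H_t(\beta_t)\subseteq\mA_t(\beta_t)\qquad\text{and}\qquad|\mA^H_t(\beta_t)|\le\binom{N^2n^3}{\beta_t}.
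\]
\end{thm}

The proof uses the following version of the bound in \cite{LSB}. We prove it by alternating walks, in the manner of \cite{Han,XSH}.

\begin{lemma}\label{lem:branch}
A skeleton has at most $N(N-1)n^3$ vertices of out-degree at least two.
\end{lemma}

\begin{IEEEproof}
By minimality, each arc is \emph{essential} for some $t$, meaning that it lies in every $t$-linkage of $H$. Two arcs with a common tail cannot be essential for the same $t$. So fix $t\ne t'$. It suffices to show that at most $2n^3$ vertices are the tail of two distinct arcs, one essential for $t$ and the other for $t'$.

Let $H'\subseteq H$ be minimal subject to containing a $t$-linkage, colored red, and a $t'$-linkage, colored blue. A \emph{segment} is a maximal common subpath of a red and a blue path, possibly a single vertex. Each vertex to be counted ends a segment, so we count segments.

Split every vertex of $H'$ into an arc, so that the linkages become flows with values $0$ and $1$. The red residual graph is obtained by reversing all red arcs. No closed walk in it uses the reverse of an arc of $H'$ that is red but not blue. Otherwise we could reroute the red flow along a cycle and delete that arc. The same holds with the colors exchanged.

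Write $\sigma\to\sigma'$ if the segment following $\sigma$ on its blue path is also the segment following $\sigma'$ on its red path. Each segment has at most one successor and one predecessor under $\to$. If $\sigma\to\sigma'$, go forward along blue and then backward along red. This is a red residual walk from the end of $\sigma$ to the end of $\sigma'$, and it uses a forbidden reversed arc. Symmetrically, there is such a blue residual walk from the end of $\sigma'$ to the end of $\sigma$.

Suppose that $\sigma\to\cdots\to\sigma'$ in at least one step, and that $\sigma$ and $\sigma'$ lie on the same red path and the same blue path. If $\sigma'$ does not precede $\sigma$, we close the red residual walk by going back along the red path. If $\sigma'$ precedes $\sigma$, we close the blue residual walk along the blue path. Both are impossible.

The segments therefore form chains with at most $n^2$ members each. A chain ends at $\sigma$ only if $\sigma$ is last on its blue path, or the next segment on that path is first on its red path. So there are at most $2n$ chains.
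\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
A set that separates $\rho$ from $\In(t)$ in the line graph also separates it from $I_t$ in $H$. This gives the inclusion. A primary set contains no vertex outside $I_t$ of out-degree at most one, since that vertex could be deleted or replaced by its successor. Lemma~\ref{lem:branch} now gives the binomial bound.

For existence, set $k_{d,e}=0$ on the arcs of the line graph outside $H$. Treat all other coefficients, including those at $s$, as indeterminates. For $\eta\in\mA^H_t(\beta_t)$, let $M_{t,\eta}$ be the $n_t\times n_t$ matrix formed by the rows of $F_t$ and the rows of $G_t$ indexed by $\eta$, restricted to the columns in $I_t$. Each indeterminate enters this matrix linearly, with a coefficient matrix of rank at most one. Hence $\det M_{t,\eta}$ has degree at most one in each indeterminate.

This determinant is a nonzero polynomial. The sets that can be joined to $I_t$ by disjoint paths of $H$ are the independent sets of a matroid, a strict gammoid \cite{Oxley}. By Menger's theorem $\eta$ is independent, and $\Out(s)$ contains a basis. So $\eta$ extends to a basis by $\w$ members of $\Out(s)$. Send one message symbol into each of these members, put the coefficient $1$ along the $n_t$ disjoint paths, and put $0$ elsewhere. Then $M_{t,\eta}$ is a permutation matrix.

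The product of all the determinants has degree less than $q$ in each indeterminate. Some assignment in $\Fq$ therefore makes every $M_{t,\eta}$ invertible.

It remains to pass to arbitrary error patterns, which we do as in \cite{GY}. Let $|\rho|\le\beta_t$, and let $r(\rho)$ be the least size of a set separating $\rho$. Adding a vertex raises $r$ by at most one, and $r(\rho\cup I_t)=n_t$. Thus $r(\hat\rho)=\beta_t$ for some $\hat\rho\supseteq\rho$. Among the sets of size $\beta_t$ that separate $\hat\rho$, choose $\eta$ with the largest sum of positions in a topological order.

By transitivity $r(\eta)=\beta_t$, so there are $\beta_t$ disjoint paths from $\eta$ to $I_t$. A set of size at most $\beta_t$ that separates $\eta$ has exactly one vertex on each of them, and it also separates $\hat\rho$. By maximality it equals $\eta$. So $\eta$ is primary.

Split each path from $\rho$ to $I_t$ at its first vertex in $\eta$. This shows that, on the columns $I_t$, the rows of $G_t$ indexed by $\rho$ are combinations of those indexed by $\eta$. If $\bx F_t+\bz G_t=\bzero$ with $\bz$ supported on $\rho$, then $(\bx~\bz')M_{t,\eta}=\bzero$ for some $\bz'$. Hence $\bx=\bzero$.
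\end{IEEEproof}

\begin{example}
Join $s$ to a node $v$ by $m\ge n$ parallel edges, and join $v$ to $t$ by $n=\w+\beta$ parallel edges. Any $\beta$ of the first $m$ edges form a primary set, so the right side of \eqref{eq:GY} is at least $\binom m\beta$. Theorem~\ref{thm:upper} gives $\binom n\beta$ for every $m$.
\end{example}

\section{Lower Bounds in Terms of the Redundancy}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $\beta\ge2$. Suppose that $N\ge2\beta+3$, or that $N\ge10$ and $\w\ge(\beta+1)^2$.
\begin{enumerate}
\item[(a)] $\log Q(N,\w,\beta)\ge c\beta/\log\beta$ for an absolute constant $c>0$.
\item[(b)] On some network with $|T|\le N$ and $\w\le C_t\le\w+\beta$, every rate-$\w$ MDS code over a field of characteristic two has $q\ge2^{\beta/4}$.
\end{enumerate}
\end{thm}

In a maximally recoverable code, every avoidable linear dependence is forbidden. In an LNEC code, a dependence among errors alone does no harm, and the designer may also switch connections off. We first use extra sink nodes to keep the connections on. We then find a dependence that involves the message.

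\subsection{Networks with Prescribed Error Supports}

We describe networks by \emph{diagrams}. A diagram is a directed acyclic graph together with a vertex set $I_t$ for each sink node $t$, which is said to \emph{read} $I_t$. The vertices of in-degree zero are \emph{inputs}. Each $I_t$ must be \emph{linked}, that is, it must be the set of ends of $|I_t|$ vertex-disjoint paths starting at inputs.

To obtain a network, replace each vertex $v$ by an edge $v^-\to v^+$ and each arc $(u,v)$ by an edge $u^+\to v^-$. Add $s\to v^-$ for each input $v$, and $v^+\to t$ for each $v\in I_t$. Then $C_t=|I_t|$.

Our arguments place errors only on the edges $v^-\to v^+$. Apart from its own error, the symbol $y_v$ on such an edge is a linear form in $\bx$ if $v$ is an input. Otherwise it is a combination $\sum_uk_{u,v}y_u$ over the arcs $(u,v)$. An MDS code has the following property:
\begin{equation}\label{eq:P}
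\text{no $\bx\ne\bzero$, with at most $|I_t|-\w$ errors, gives $y_v=0$ for all $v\in I_t$.}
\end{equation}

\begin{lemma}\label{lem:indep}
In an MDS code, the error-free symbols $y_v$, $v\in I_t$, are linearly independent as forms in the symbols of the inputs.
\end{lemma}

\begin{IEEEproof}
Suppose that the map from the input symbols to $(y_v)_{v\in I_t}$ has rank $r<|I_t|$. Choose $\min\{r,|I_t|-\w\}$ inputs with independent images. The pairs consisting of a message and an error vector on these inputs form a space of dimension greater than $r$. Some nonzero pair is mapped to zero, and its message is nonzero by independence. This contradicts \eqref{eq:P}.
\end{IEEEproof}

\begin{lemma}\label{lem:real}
Let $P$ be a set of $m$ points. Let $\mB$ be a family of subsets of $P$ of sizes between $2$ and $8$, with each point in at most $m-1$ of them. Suppose that $N\ge2m+1$, or that $N\ge10$ and $\w\ge m^2$. Then there is a network with $|T|\le N$ and $\w\le C_t\le\w+m-1$ on which every rate-$\w$ MDS code over $\Fq$ yields a vector $\xi\in\Fq^P$, and vectors $g_B\in\Fq^P$ with support exactly $B$ for $B\in\mB$, with the following property.
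\begin{itemize}
\item[$(\ast)$] Let $f\in\Fq^P$ have support $U\neq\emptyset$. If $f$ is orthogonal to $|U|-1$ of the $g_B$ whose restrictions to $U$ are independent, then $f\cdot\xi\ne0$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
For a point $p$ lying in $d$ members of $\mB$, take a path $p_0\to\cdots\to p_d$. For each $B\in\mB$, take an input $B$ with one arc to the path of each $p\in B$, in such a way that each $p_j$ with $j\ge1$ receives exactly one of these arcs. Number the arcs leaving $B$ by $1,\dots,|B|$. On each path, let arcs with the same number enter consecutive vertices. Add $\w-1$ isolated inputs. The \emph{main} sink node reads these and the $m$ path ends.

If $N\ge2m+1$, add two sink nodes for each $p$. They read $\{p_0,\dots,p_d\}$ and $\{p_d\}\cup\{B:p\in B\}$, which have at most $m$ members each.

Otherwise, add one sink node that reads all path ends and all $B$. Also, for each number $r\le8$ in use, add a sink node that reads the heads of the arcs numbered $r$ and their predecessors on the paths. These sets have at most $m+|\mB|\le\w$ members.

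In both cases, use isolated inputs to enlarge any set with fewer than $\w$ members to size $\w$. All the sets are linked: on each path the first vertex read is reached from $p_0$, and any later one from its own input $B$.

If the arc from $B$ to $p_j$ had coefficient zero, then $y_{p_j}$ would be a multiple of $y_{p_{j-1}}$. If an arc on the path of $p$ had coefficient zero, then $y_{p_d}$ would be a combination of the $y_B$ with $p\in B$. Lemma~\ref{lem:indep} excludes both. So a unit error at $B$ produces, at the path ends, a vector $g_B$ with support $B$. Errors at the path ends produce the unit vectors.

Choose a nonzero message on which the isolated inputs vanish, and let $\xi$ be the vector it produces at the path ends. By \eqref{eq:P}, $\xi$ is not in the span of any $m-1$ of the $g_B$ and the unit vectors. In the situation of $(\ast)$, the $|U|-1$ given vectors and the unit vectors outside $U$ span $f^\perp$. Hence $\xi\notin f^\perp$.
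\end{IEEEproof}

\subsection{Fields of Characteristic Two}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}(b)]
Apply Lemma~\ref{lem:real} with $m=\beta+1$ and with $\mB$ the family of all pairs. Define $c_{vw}\ne0$ so that $f\perp g_{\{v,w\}}$ means $f(w)=c_{vw}f(v)$. Then $c_{vw}c_{wv}=1$.

Suppose that $q=2^D$ with $D<\beta/4$. Split $P$ into two halves, as equally as possible. For each $v$, choose a set $J_v$ of at most $D$ points in the opposite half such that the elements $c_{vw}\xi_w$, $w\in J_v$, span over $\mathbb F_2$ all the $c_{vw}\xi_w$ with $w$ in that half.

Since $Dm<\lfloor m^2/4\rfloor$, there are $u$ and $v$ in opposite halves with $u\notin J_v$ and $v\notin J_u$. For some $A\subseteq J_v$ and $A'\subseteq J_u$ we then have
\[
c_{vu}\xi_u+\sum_{w\in A}c_{vw}\xi_w=0,\qquad c_{uv}\xi_v+\sum_{w\in A'}c_{uw}\xi_w=0 .
\]
The sets $A$, $A'$ and $\{u,v\}$ are disjoint. Put $f(v)=1$, $f(w)=c_{vw}$ on $A\cup\{u\}$, $f(w)=c_{vu}c_{uw}$ on $A'$, and $f=0$ elsewhere. Adding $c_{vu}$ times the second equation to the first gives $f\cdot\xi=0$.

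Consider the tree that joins $v$ to $A\cup\{u\}$ and $u$ to $A'$. The vectors $g_B$ of its edges are independent and orthogonal to $f$. This contradicts $(\ast)$.
\end{IEEEproof}

\begin{example}
For $\w=1$, the network just used has an MDS code with $q=2^{2m}$. Let $a_p$ ($p\in P$) and $b_1,\dots,b_m$ form a basis of $\Fq$ over $\mathbb F_2$. Let $\chi$ be a proper edge-coloring of the complete graph on $P$ with $m$ colors. Send $a_px$ to $p_0$ and $b_{\chi(B)}x$ to $B$, and set all other coefficients to $1$. For $x\ne0$, every sink node receives symbols that are independent over $\mathbb F_2$. The rows of $G_t$ are binary, so fewer than $C_t$ errors cannot cancel these symbols. Thus, in characteristic two, the minimum symbol length on this network lies between $\beta/4$ and $2\beta+2$.
\end{example}

\subsection{Arbitrary Fields}

In general characteristic we use a cycle in place of the tree. Cycles in labeled graphs also underlie the bounds of \cite{Grid,KLR}, but here the labels are affine maps and do not commute.

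A \emph{fibered graph} is a multigraph whose vertex set is partitioned into $L$ nonempty independent sets, called \emph{fibers}. Each end of each edge is labeled by a \emph{port} in $\{1,\dots,8\}$. For any two distinct fibers and any ports $i,j$, the edges between them with port $i$ in the first and port $j$ in the second must form a perfect matching.

\begin{lemma}\label{lem:cycle}
There is an absolute constant $K$ with the following property. Let $S\ge3$. Every fibered graph with at most $e^S$ vertices and $L\ge KS\ln S$ fibers has a cycle, possibly of length two, that meets each fiber at most once and uses two different ports at each of its vertices.
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}(a)]
We may assume that $\beta$ is large. Put $L=\lfloor(\beta+1)/8\rfloor$ and $P=\{1,\dots,L\}\times\{1,\dots,8\}$. Let $\mB$ consist of the blocks $\{v\}\times\{1,\dots,8\}$ and all pairs of points from different blocks. Apply Lemma~\ref{lem:real}. After rescaling the coordinates, the vector of each block equals $1$ on that block.

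Define a fibered graph on $\{1,\dots,L\}\times\Fq^*\times\Fq$, with the first coordinate naming the fiber. Suppose that the vector of the pair $\{(v,i),(v',j)\}$ has the entries $\alpha$ and $\alpha'$ at these two points. Join $(v,\mu,y)$, at port $i$, to $(v',\mu',y')$, at port $j$, whenever
\[
\alpha\mu=\alpha'\mu'\qquad\text{and}\qquad y+\mu\,\xi_{(v,i)}=y'+\mu'\xi_{(v',j)} .
\]
These equations define a perfect matching between the two fibers.

Suppose that there is a cycle as in Lemma~\ref{lem:cycle}, of length $k$, and orient it. If it enters $(v,\mu,y)$ at port $j$ and leaves at port $i$, put $f(v,j)=-\mu$ and $f(v,i)=\mu$. Put $f=0$ elsewhere.

Then $f$ is orthogonal to the vectors of the $k$ blocks and the $k$ pairs on the cycle. On the $2k$ points of $\mathrm{supp}(f)$, the supports of these vectors are the edges of a $2k$-cycle. So any $2k-1$ of the restrictions are independent. Summing over the edges of the oriented cycle gives
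\[
f\cdot\xi=\sum\big(\mu\,\xi_{(v,i)}-\mu'\xi_{(v',j)}\big)=\sum(y'-y)=0,
\]
which contradicts $(\ast)$.

Hence $L<KS\ln S$ for $S=3+\ln(Lq^2)$. This gives $\ln q=\Omega(\beta/\ln\beta)$.
\end{IEEEproof}

For $\w=1$ and $N=2\beta+3$, and also for $\w=(\beta+1)^2$ and $N=10$, these networks have $O(\beta^2)$ edges. So no polynomial in the size of the network bounds the required field size. Combining Theorems~\ref{thm:upper} and~\ref{thm:lower} gives the following.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:lower},
\[
2^{\Omega(\beta/\log\beta)}\le Q(N,\w,\beta)\le2N^{2\beta+1}(\w+\beta)^{3\beta}.
\]
The upper bound holds for all $N$, $\w$ and $\beta$.
\end{cor}

\section{Lower Bounds in Terms of the Number of Sink Nodes}\label{sec:sinks}

\subsection{The Exponent of $N$}

\begin{thm}\label{thm:sinks}
For all integers $k,L\ge2$,
\[
Q(L^2-2,\;k,\;k^2-k)\ge L^{k-1}/k .
\]
\end{thm}

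With $L=2$, two sink nodes of capacity $k^2$ can force $q\ge2^{k-1}/k$. With $k$ fixed, the field size is at least of order $N^{(k-1)/2}$. Hence there is no upper bound of the form $h(\w,\beta)N^{a}$ with an absolute constant $a$. The last step of the proof is the random hyperplane argument of Gopi, Guruswami and Yekhanin \cite{GGY}.

\begin{IEEEproof}
Put $\ell=L-1$, and take $k$ disjoint copies of the following graph. It has a hub path $h_0\to\cdots\to h_{(k-1)\ell}$. Write $h_{i,a}=h_{(i-1)\ell+a}$ for $1\le i<k$ and $0\le a\le\ell$. For each such $i$ there is a side path $w_{i,0}\to\cdots\to w_{i,\ell}$, with arcs $w_{i,a-1}\to h_{i,a}$ for $1\le a\le\ell$. The main sink node reads all $k^2$ path ends.

If $L=2$, one further sink node reads all hub vertices, which form a linked set. If $L\ge3$, take a sink node for each $a<b$ and each parity that occurs among the indices $i$. It reads $h_{i,a}$ and $h_{i,b}$, in all copies, for all $i$ of that parity. This set is linked: reach $h_{i,b}$ from side path $i$, and reach $h_{i,a}$ along the hub from $h_{i,0}$, which is an input or is reached from side path $i-1$. There are at most $L^2-2$ sink nodes, and their capacities lie between $k$ and $k^2$.

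Consider an MDS code of rate $k$. Lemma~\ref{lem:indep} for the main sink node shows that all coefficients along the paths are nonzero. Rescale the symbols so that these coefficients are $1$.

In one copy, let $u_0,\dots,u_{k-1}$ be the forms in $\bx$ entering the hub and the side paths. They are independent. Otherwise a nonzero message would vanish on this copy, and $k^2-k$ errors at the other path ends would violate \eqref{eq:P}.

Without errors, $y_{h_{i,a}}=y_{h_{i,0}}+\lambda_{i,a}u_i$ for some scalars $\lambda_{i,a}$. By Lemma~\ref{lem:indep}, the scalars $\lambda_{i,0},\dots,\lambda_{i,\ell}$ are distinct. For each $i$, choose $a_i$ and use one error to cancel the symbol at $w_{i,a_i}$. The side paths then end in $0$, and the hub ends in
\[
u_0+\sum_{i=1}^{k-1}\lambda_{i,a_i}u_i .
\]
Each copy thus supplies $M=L^{k-1}$ pairwise non-proportional forms. By \eqref{eq:P}, no nonzero $\bx$ is a zero of a form from every copy.

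For a uniformly random $\bx\in\Fq^k$, the number of vanishing forms of one copy has mean $M/q$ and variance $M(q-1)/q^2$. By Chebyshev's inequality, it is zero with probability at most $(q-1)/M$. Therefore $1-q^{-k}\le k(q-1)/M$, which implies $q\ge M/k$.
\end{IEEEproof}

\subsection{Error-Free Multicast}

When all $\beta_t$ are zero, Theorem~\ref{thm:upper} and \eqref{eq:GY} both reduce to $q>N$. This is nearly the best possible bound in terms of $N$.

\begin{thm}\label{thm:multicast}
There is an absolute constant $c>0$ such that $Q(N,\w,0)\ge cN/\log^3N$ for all $\w\ge N\ge2$.
\end{thm}

\begin{IEEEproof}
Let $k$ be large, and put $M=2^{k-1}$. The Bene\v{s} graph has vertices $(j,u)$ with $-k\le j\le k$ and $u\in\{0,1\}^k$. For $1\le j\le k$ and each sign, it joins $(\pm j,u)$ to $(\pm(j-1),u')$ whenever $u$ and $u'$ agree outside coordinate $j$. It is bipartite, has maximum degree four, and has $4k2^k$ edges.

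For $a,z,b\in\{0,1\}^k$, there is a unique path of length $2k$ from $(-k,a)$ through $(0,z)$ to $(k,b)$. Let $z\ne z'$, and let $j^*$ be the last coordinate in which they differ. The paths for $(a,z,b)$ and $(a,z',b)$ differ exactly on the levels $|j|<j^*$. So their symmetric difference is one cycle, of length at most $4k$.

A \emph{labeling} gives each oriented edge a value $\gamma(u,v)=\gamma(v,u)^{-1}\in\Fq^*$. A cycle is \emph{balanced} if the product of the labels along it is $1$. Over all fields with $q\le M$, there are at most $M^{4k2^k+1}$ labelings.

Fix one of them, and choose $a,b,z,z'$ independently and uniformly. By the Cauchy--Schwarz inequality, the two paths have equal products with probability at least $1/M$. Also $z=z'$ with probability $1/(2M)$. So we obtain a balanced cycle with probability at least $1/(2M)$.

Take $R=\lceil2M(4k2^k+2)\ln M\rceil$ independent samples. With probability at least $1-1/M$, every labeling has a balanced sampled cycle. A given vertex lies on the cycle of one sample with probability at most $1/M$. By the Chernoff bound, with probability $1-o(1)$ every vertex lies on at most $2R/M$ of the cycles. Fix samples with both properties. A greedy coloring divides the cycles into at most $8kR/M+1=O(k^3M)$ classes of vertex-disjoint cycles. Orient each cycle.

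Form a diagram with an input for each of the $\w_0=(2k+1)2^k$ vertices. For each edge $uv$, add a vertex with arcs from $u$ and $v$. Any set of oriented edges with distinct heads defines a linked set of size $\w_0$, consisting of these edges and all inputs that are not heads. Take a sink node of this kind for each class of cycles. Also partition the edges into four matchings, and take a sink node for each matching in each of two opposite orientations.

Suppose that a decodable rate-$\w_0$ code exists with $q\le M$. Lemma~\ref{lem:indep} for the last eight sink nodes shows that all arc coefficients are nonzero. Hence $y_{uv}=0$ is equivalent to $y_v=\gamma(u,v)y_u$ for some labeling $\gamma$. A balanced sampled cycle gives a nonzero assignment to the inputs, supported on that cycle, on which all $\w_0$ forms read by the sink node of its class vanish. This contradicts Lemma~\ref{lem:indep}.

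Thus $Q(O(k^3M),\w_0,0)>M$ with $\w_0=O(kM)$. The theorem follows by monotonicity.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The field size needed for LNEC codes can be bounded in terms of the rate, the distance and the number of sink nodes alone. For fixed distance, the bound is polynomial in the other two parameters. Its exponential dependence on the distance is necessary, up to logarithmic factors in the exponent.

Two gaps remain. In the range of Theorem~\ref{thm:lower}, with $N$ and $\w$ polynomial in $\beta$, we have located $\log Q$ only between the orders $\beta/\log\beta$ and $\beta\log\beta$. In characteristic two the lower bound has order $\beta$. For fixed $\beta$ and a fixed sufficiently large rate, the exponent of $N$ lies between roughly $\sqrt\beta/2$ and $2\beta+1$. All our lower bounds concern scalar linear codes.

\appendix[Proof of Lemma~\ref{lem:cycle}]

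The lemma is an analogue of the rainbow cycle theorem of Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ}. As they do, we pass to an expanding subgraph. From Lin's short proof of their theorem \cite{Lin} we take the idea of following the reachable set as the density of a random set of colors grows, charging each boundary edge to the addition or removal of a color. Here the colors are on vertices and the ports must differ, which makes Steps 2 and 4 necessary. Throughout, $K$ is large, so $L$ and $L/S$ are large.

\emph{Step 1: An expanding subgraph.}
Each vertex has degree $\Delta=64(L-1)$. It has $\Delta/8$ edges at each port and $64$ edges to each other fiber. Put $\kappa=\Delta/(10S)$, and let $e(Y)$ be the number of edges inside a vertex set $Y$. Choose a nonempty $Y$ that maximizes $e(Y)/|Y|-\kappa\ln|Y|$. Comparison with the whole graph shows that the maximum $\psi$ is at least $0.4\Delta$.

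For nonempty $U\subseteq Y$, maximality gives
\[
e(Y)-e(Y\setminus U)\ge|U|(\psi+\kappa\ln|Y|),\qquad e(U)\le|U|(\psi+\kappa\ln|U|).
\]
So the graph induced on $Y$ has minimum degree at least $0.4\Delta$, and
\begin{equation}\label{eq:exp}
e(U,Y\setminus U)\ge\kappa|U|\ln(|Y|/|U|).
\end{equation}
From now on we work inside $Y$.

\emph{Step 2: Expansion with ports.}
A \emph{marking} $R$ assigns a set $R(u)$ of ports to each $u\in Y$. Its weight at $u$ is $W(u)=\min\{2,|R(u)|\}$, and $W$ denotes its total weight. Consider an edge directed from $u$, at port $i$, to $u'$, at port $j$. It is \emph{open} if $R(u)\not\subseteq\{i\}$. It is \emph{useful} if it is open and adding $j$ to $R(u')$ would increase $W(u')$. We claim that, for $W>0$, the number $\Gamma$ of useful directed edges satisfies
\begin{equation}\label{eq:useful}
\Gamma\ge\frac\kappa5\,W\ln\frac{2|Y|}{W}.
\end{equation}

Let $U=\{u:W(u)\ge1\}$ and $U_1=\{u:W(u)=1\}$. Call an edge end at $u$ with port $i$ \emph{blocked} if $R(u)=\{i\}$. The number $b$ of blocked ends is at most $\Delta|U_1|/8$. At least $0.4\Delta|U_1|-2b$ ends at vertices of $U_1$ belong to edges with no blocked end. Each such end, say at $u$, gives a different useful edge. Direct the edge away from $u$ if its other endpoint is outside $U$, and toward $u$ otherwise. Thus $\Gamma\ge0.15\Delta|U_1|\ge b$.

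Also $\Gamma\ge e(U,Y\setminus U)-b$, so $2\Gamma\ge e(U,Y\setminus U)$. Since $2|U|=W+|U_1|$, inequality \eqref{eq:exp} gives
\[
W\ln\frac{2|Y|}W=W\ln\frac{|Y|}{|U|}+W\ln\Big(1+\frac{|U_1|}W\Big)\le\frac{4\Gamma}\kappa+|U_1|\le\frac{5\Gamma}\kappa .
\]

\emph{Step 3: Reachability.}
Fix $u_0\in Y$, in fiber $v_0$. At least two ports of $u_0$ carry at least $0.275\Delta/7$ edges each. The edges at such a port reach at least $L/4$ fibers. Fix one of these two ports.

Let $A$ be a set of fibers other than $v_0$. Consider the paths of positive length that leave $u_0$ at the fixed port, meet each fiber at most once, have all interior vertices in fibers of $A$, and use two different ports at each interior vertex. Let $R_A(u)$ be the set of ports at which such a path can end at $u$. This marking increases with $A$ and is empty on $v_0$. Write $W_A(u)$ for its weight at a vertex $u$, and $W_A[v]$ for its total weight on a fiber $v$.

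Suppose that an edge from $u$ in fiber $v$, at port $i$, to $u'$ in fiber $v'\ne v_0$, at port $j$, is open for $R_A$. Then
\begin{equation}\label{eq:dich}
j\in R_{A\cup\{v\}}(u')\qquad\text{or}\qquad W_{A\setminus\{v'\}}(u)<W_A(u).
\end{equation}
Indeed, if the edge is open for $R_{A\setminus\{v'\}}$, then a witnessing path avoids $v'$ and can be extended to $u'$. If it is not, then $R_{A\setminus\{v'\}}(u)$ has at most one member and is a proper subset of $R_A(u)$.

Call $A$ \emph{successful} if $R_A$ has total weight at least $\frac74|Y|$.

\emph{Step 4: Capped weights.}
Let $J=\lceil\log_2(2|Y|)\rceil\le3S$. For $1\le k\le J$, put $w_k=\frac74\,2^{-k}|Y|$ and $a_k=48w_k/L$, and define
\[
\phi_k(A)=\sum_v\min\{W_A[v],a_k\},\qquad
D_k(A)=\sum_{v\ne v_0}\big(\phi_k(A\cup\{v\})-\phi_k(A\setminus\{v\})\big).
\]
Each $\phi_k$ is increasing in $A$ and takes values in $[0,48w_k]$. We claim that if $A$ is unsuccessful and $|A|\le L/100$, then
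\begin{equation}\label{eq:infl}
D_k(A)\ge c_1w_k\,kL/S\quad\text{for some }k,
\end{equation}
where $c_1>0$ is an absolute constant.

Since $a_J\le1$ and at least $L/4$ fibers have positive weight, we have $\phi_J(A)\ge w_J$. Take the least $k$ with $\phi_k(A)\ge w_k$. Then $\phi_k(A)<2w_k$. For $k=1$ this holds because $A$ is unsuccessful, and for $k>1$ because $\phi_k\le\phi_{k-1}$. We now drop the index $k$ from $w$, $a$, $\phi$ and $D$. Call a fiber $v$ \emph{heavy} if $W_A[v]\ge a/2$, and \emph{light} otherwise. Let $h$ be the number of heavy fibers.

A heavy fiber $v$ has $r\ge a/4$ vertices of positive weight. Each of them has at least $0.275\Delta-64(|A|+1)\ge16L$ open edges to fibers outside $A\cup\{v_0\}$. For these edges the first alternative in \eqref{eq:dich} holds. If $\nu$ of them enter the fiber $v'$, then $\nu/64\le r$ and $W_{A\cup\{v\}}[v']\ge\nu/64$. Consequently,
\[
\phi(A\cup\{v\})\ge\min\{1,a/r\}\cdot rL/4\ge aL/16=3w .
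\]
It follows that $D(A)\ge hw$. If $h\ge L/96$, this proves \eqref{eq:infl}, because $k\le3S$.

Suppose instead that $h<L/96$. Erase the marking on the heavy fibers. The remaining weight is at least $w-ha\ge w/2$ and is less than $2w$. Since $\ln(|Y|/w)\ge k/8$, inequality \eqref{eq:useful} gives at least $\kappa wk/80$ useful edges for this marking. At most $128(h+1)w$ of them end in a heavy fiber or in $v_0$. The others join light fibers and are useful for $R_A$.

Among these remaining edges, consider those directed from $v$ to $v'$. Suppose that $\nu$ of them satisfy the first alternative in \eqref{eq:dich}. Then adding $v$ to $A$ raises the weight of $v'$ by at least $\nu/64$. The term of $v'$ in $\phi$ also rises by at least $\nu/64$, because $\nu/64\le W_A[v]<a/2$ and $W_A[v']<a/2$. If $\nu'$ of the edges satisfy the second alternative, then removing $v'$ from $A$ lowers the term of $v$ by at least $\nu'/64$. Summing over $v$ and $v'$ gives
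\[
64D(A)\ge\kappa wk/80-128(h+1)w .
\]
Together with $D(A)\ge hw$, this yields $3D(A)\ge(L-1)wk/(800S)-2w$. Since $L/S$ is large, \eqref{eq:infl} follows.

\emph{Step 5: Closing the cycle.}
Let $A_p$ contain each fiber other than $v_0$ independently with probability $p$. Differentiation gives $\frac{d}{dp}\mathbb E\,\phi_k(A_p)=\mathbb E\,D_k(A_p)$. Hence $\int_0^1\mathbb E\,D_k(A_p)\,dp\le48w_k$. With $p_0=1/1000$, inequality \eqref{eq:infl} now gives
\[
\int_0^{p_0}\Pr\big[A_p\text{ is unsuccessful and }|A_p|\le L/100\big]\,dp
\le\sum_{k=1}^J\frac{48S}{c_1kL}=O\Big(\frac1K\Big).
\]
For $p\le p_0$, Markov's inequality gives $\Pr[|A_p|>L/100]\le1/10$. The probability of success is nondecreasing in $p$. So, for large $K$, the set $A_{p_0}$ is successful with probability greater than $1/2$.

This holds for each of the two ports of $u_0$ found in Step 3. Draw two disjoint random sets of fibers, each distributed as $A_{p_0}$. With positive probability, the first is successful for one port and the second for the other. Each of the two markings then has weight two on at least $\frac34|Y|$ vertices, so some vertex $u$ has weight two in both.

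Choose one path to $u$ for each marking, ending at different ports. The two paths also start at different ports. Their interiors lie in disjoint sets of fibers and avoid the fibers of $u_0$ and $u$. Their union is the required cycle. \hfill$\blacksquare$

\end{document}
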